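# Quantization in the mixed polarization at singular levels of the moment map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leung and Wang proved that quantization in the mixed polarization of a Kähler $T$-manifold commutes with reduction at regular values of the moment map. We treat singular values. We classify the polarized measures at every level, and prove that at every interior level quantization commutes with reduction up to states supported on the critical set. We compute the whole quantum space for all circle actions and, for any torus, at levels that are "split" or have only isolated critical points. It can be infinite-dimensional. We also prove that Kähler states converge along the Leung–Wang rays at every weight.

## 1. Introduction

Let $(M,\omega)$ be a compact connected Kähler manifold. Let a torus $T$ act effectively by holomorphic isometries, with moment map $\mu$. Let $L$ be an equivariant prequantum line bundle, so that $F_\nabla=-i\omega$ and $\xi\in\mathfrak t$ acts on sections by $\nabla_{\xi_M}+i\mu^\xi$. The mixed polarization of [LW1] is
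$$\mathcal P_p=\big(T^{0,1}_pM\cap\ker d\mu_p\big)\oplus(\mathfrak t\cdot p)\otimes\mathbb C .$$
As in [LW2], $\mathcal H$ is the space of distributional sections $u$ of $L$ with $\nabla_vu=0$ for every smooth complex vector field $v$ lying pointwise in $\mathcal P$. Measures are regarded as generalized functions by means of the Liouville form $\mathrm{vol}$.

If $u\in\mathcal H$, its component $u_\lambda$ of weight $\lambda$ lies in $\mathcal H$ and satisfies $(\mu-\lambda)u_\lambda=0$. Hence $\mathcal H=\bigoplus_\lambda\mathcal H_\lambda$, summed over the weights $\lambda\in\mu(M)$, and $\mathcal H_\lambda$ is the part supported on $Z=\mu^{-1}(\lambda)$ [LW2, Theorem 3.2].

### Previous results

* Leung and Wang [LW2] proved $\mathcal H_\lambda\cong H^0(M/\!/_\lambda T,L_\lambda)$ for regular $\lambda$, with $T$ acting freely on $Z$. In [LW3] they proved that Kähler states converge to these states, again for regular $\lambda$.
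* Baier, Florentino, Mourão and Nunes [BFMN] treated all weights when $\dim T=\dim_{\mathbb C}M$.
* For a subtorus acting on a toric manifold, Wang [W] constructs states at all weights and obtains convergence to them. Theorem 3.2 of [W], quoted in [WY], asserts that they span $\mathcal H$. We show below that this assertion fails in general.
* For the Kähler polarization, Sjamaar [Sj] extended the Guillemin–Sternberg theorem [GS1] to all levels: $H^0(M,L)_\lambda\cong H^0(M/\!/_\lambda T,L_\lambda)$. The right side means $H^0(M^{ss},L)_\lambda$, where $M^{ss}$ is the $\lambda$-semistable set.

### New results

An *isotropy manifold* is the component $F$ through a point $p$ of the fixed set of $H_F:=(T_p)^0$, the connected stabilizer of $p$. There are finitely many, and $M$ is one of them. Write $N_F$ for the normal bundle and put
$$F^\circ=\{q\in F:\mathfrak t_q=\mathfrak h_F\},\qquad Z_F=Z\cap F^\circ,\qquad d_F=\dim_{\mathbb C}F-\dim T/H_F .$$
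Let $\mathcal F_\lambda$ be the set of $F$ with $Z_F\ne\emptyset$. By [A], this says that $\lambda$ lies in the relative interior of $\mu(F)$. The sets $Z_F$ partition $Z$.

The set $\mathcal F_\lambda$ has a largest member $G$. It is the preimage of the face of $\mu(M)$ having $\lambda$ in its relative interior. Put
$$\mathcal A_F^k=H^0(F^{ss},L\otimes \mathrm{Sym}^kN_F^*)_\lambda .$$
Then $\mathcal A^0_F\cong H^0(F,L)_\lambda$ and $\mathcal A_G^0\cong H^0(M/\!/_\lambda T,L_\lambda)$; see §2.

Let $\mathcal H_\lambda^{\rm crit}\subset\mathcal H_\lambda$ consist of the sections supported on the critical set of $\mu$. Call a point $p$ *split* if the nonzero weights of $\mathfrak t_p$ on $T_pM$ lie on linearly independent lines. Regular points are split. So are all points of a circle action, and all points of a toric manifold with its full torus.

**Theorem A.** For every weight $\lambda\in\mu(M)$ there is a canonical injection
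$$\kappa:\bigoplus_{F\in\mathcal F_\lambda}\ \bigoplus_{k\ge0}\mathcal A_F^k\longrightarrow\mathcal H_\lambda$$
with the following properties.

1. The elements of $\mathcal H_\lambda$ that are measures are exactly those of $\kappa\big(\bigoplus_F\mathcal A^0_F\big)$.
2. If $\lambda$ is interior to $\mu(M)$, then $\mathcal H_\lambda=\kappa(\mathcal A^0_M)\oplus\mathcal H_\lambda^{\rm crit}$. Thus $\mathcal H_\lambda/\mathcal H^{\rm crit}_\lambda\cong H^0(M/\!/_\lambda T,L_\lambda)$.
3. If every point of $Z$ is split, then $\kappa$ is an isomorphism.

For regular $\lambda$ this is the main theorem of [LW2], without the freeness assumption.

**Corollary.** If $T=S^1$, then
$$\mathcal H\cong H^0(M,L)\ \oplus\ \bigoplus_{F}\bigoplus_{k\ge0}H^0\big(F,L\otimes(\mathrm{Sym}^kN_F^*)^T\big),$$
where $F$ runs over the fixed components other than the minimum and maximum of $\mu$.

The next theorem needs no splitness. For $p\in Z_F$, let $\alpha_1,\dots,\alpha_r$ be the weights of $\mathfrak t_p$ on $N_F$, and let $\mathsf M$ be their matroid. Write $\mathsf T$ for the Tutte polynomial.

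**Theorem B.** The germs at $p$ of polarized sections of weight $\lambda$ supported on $F$ form a space $\mathcal O_{\mathbb C^{d_F},0}\otimes\mathcal R_p$. Here $\mathcal R_p=\bigoplus_\gamma\mathcal R_{p,\gamma}$ is graded by the $\gamma\in\mathbb Z^r$ with $\sum\gamma_j\alpha_j=0$. With $J=\{j:\gamma_j<0\}$,
$$\dim\mathcal R_{p,\gamma}=\begin{cases}\mathsf T_{\mathsf M/J}(1,0)&\text{if $J$ is an independent flat of }\mathsf M,\\ 0&\text{otherwise.}\end{cases}$$
In particular, if all critical points $p$ of $\mu$ in $Z$ are isolated fixed points, then $\mathcal H^{\rm crit}_\lambda\cong\bigoplus_p\mathcal R_p$.

It follows that the local form of A(3) fails at every non-split point (§4.3).

Finally, let $\phi$ be a smooth strictly convex function on $\mathfrak t^*$. Leung and Wang [LW3] transport holomorphic sections along the associated geodesic ray by exponentiating the prequantum operator of $\phi\circ\mu$. For $s\in H^0(M,L)_\lambda$ this gives
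$$s_\tau=e^{-\tau f_\lambda(\mu)}s,\qquad f_\lambda(a)=\langle a-\lambda,d\phi(a)\rangle-\phi(a).$$

**Theorem C.** For every weight $\lambda\in\mu(M)$ there is $c_\lambda>0$, independent of $\phi$ and $s$, such that
$$s_\tau/\|e^{-\tau f_\lambda(\mu)}\|_{L^1}\longrightarrow c_\lambda\,\kappa(s|_G)\qquad(\tau\to\infty)$$
weakly as measures. So the Kähler states converge exactly to the summand $\kappa(\mathcal A_G^0)\cong H^0(M/\!/_\lambda T,L_\lambda)$.

**Examples.**

* Let $S^1$ act on $\mathbb P^2$ with weights $(-1,0,1)$. The middle fixed point $p$ has isotropy weights $\pm1$, so $\dim\mathcal H=\infty$. This contradicts [W, Theorem 3.2]. One extra state can be seen directly. If $v\mu=0$, then $v(p)=0$ and the linearization of $v$ preserves the nondegenerate Hessian of $\mu$. Hence $\operatorname{div}v(p)=0$, and a Dirac section at $p$ is polarized.
* For $\mathbb P^3$ with weights $(-1,0,0,1)$ and $L=\mathcal O(d)$, the fixed line contributes $\bigoplus_{j\ge 0}H^0(\mathbb P^1,\mathcal O(d-2j))$. So $\dim\mathcal H_0=2\dim H^0(M,L)_0$.
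* At a vertex weight of the flag manifold of $SU(3)$, the isotropy weights are $\alpha,\beta,\alpha+\beta$. The degree $k(1,1,-1)$ has dimension $2$ for $k=0$ and $1$ for every $k>0$. So $\dim\mathcal H_\lambda=\infty$, although the reduced space is a point.

For non-split levels with non-isolated critical points, A(1), A(2), B and C still apply, but we do not give a closed formula for all of $\mathcal H^{\rm crit}_\lambda$.

## 2. Charts and local equations

Twisting $L$ by a character, we assume from now on that $\lambda=0$.

We use the following standard facts on Kähler quotients [Sj, §§1–2]. The space $M^{ss}/\!/T_{\mathbb C}$ is normal and homeomorphic to $Z/T$. For $F\in\mathcal F_0$, the set $F^s=T_{\mathbb C}Z_F$ is open and dense in $F$, and its orbits are closed in $F^{ss}=F\cap M^{ss}$. Restriction $H^0(F,L)^T\to H^0(F^{ss},L)^T$ is bijective.

Let $p\in Z$ and $H=(T_p)^0$, and write $T=T'\times H$. By the holomorphic slice theorem [Sj, Theorem 1.12], a saturated neighbourhood of $p$ in $M^{ss}$ has the form $T_{\mathbb C}\times_{(T_p)_{\mathbb C}}B$. Here $B$ is a saturated star-shaped neighbourhood of $0$ in the slice representation. We call the finite cover
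$$W=T_{\mathbb C}\times_{H_{\mathbb C}}B=T'_{\mathbb C}\times B$$
a *chart at $p$*, and pull everything back to it. The map $Z\cap W\to W/\!/T_{\mathbb C}$ is proper and onto, and its fibres are $T$-orbits. By shrinking $B$ we may keep $Z\cap W$ as close to the orbit of $p$ as we wish.

Take holomorphic coordinates $(x,y,z)$ on $W$ such that $T'$ translates $\operatorname{Im}x$, the $y$'s are invariant, and $H$ acts on $z_1,\dots,z_r$ with nonzero weights $\alpha_j$. These weights span $\mathfrak h^*$. An isotropy manifold through $p$ is
$$F=\{z_j=0\ \text{for}\ j\in I_F\},\qquad I_F=\{j:\alpha_j|_{\mathfrak h_F}\neq0\}.$$
If $p\in F^\circ$, every point of $W$ lies in $(F'')^\circ$ for some $F''\supset F$.

The group $H$ acts trivially on $L_p$, so averaging gives an invariant holomorphic frame $e$ on a small chart. Some $\xi\in\mathfrak h_G$ has $\alpha_j(\xi)>0$ for all $j\in I_G$. Invariant holomorphic functions therefore do not involve these $z_j$. This proves that restriction $H^0(M^{ss},L)^T\to\mathcal A^0_G$ is bijective.

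Put $K=-\log|e|^2$, and put $\hat\zeta=\partial K/\partial\zeta$ for each coordinate $\zeta$. Then $\omega=i\sum d\zeta\wedge d\hat\zeta$. These complex Darboux functions are familiar from deformation quantization [K].

Let $E_\zeta,D_\zeta$ be the frame dual to $d\zeta,d\hat\zeta$, and write $E_j=E_{z_j}$, $D_j=D_{z_j}$. These fields commute and preserve $\omega$, and the $D_\zeta$ span $T^{0,1}W$. Invariance of $e$ gives $\mu^\xi=-i\xi_M^{1,0}K$. So $\mathfrak t'$ has moment map $\hat x$ and generators $iE_x$, while for $\xi\in\mathfrak h$
$$\mu^\xi=\sum_j\alpha_j(\xi)z_j\hat z_j,\qquad \xi_M=i\sum_j\alpha_j(\xi)(z_jE_j-\hat z_jD_j).\tag{1}$$

Let $\mathcal V$ be the space of smooth $(0,1)$-fields $v$ with $v\mu=0$. They are sections of $\mathcal P$.

**Lemma 1.** On $W$, every smooth section $v$ of $\mathcal P$ is the sum of an element of $\mathcal V$ and a $C^\infty$-combination of the fields $\xi_M$.

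*Proof.* We have $vy=0$ and $v\mu=0$. Subtracting multiples of the $E_x$, we may assume $vx=0$. Put $a_j=vz_j$. At each point, $(a_j)_j=(\alpha_j(\xi)z_j)_j$ for some $\xi\in\mathfrak h_{\mathbb C}$.

Fix $j$. If there is a relation $\sum c_i\alpha_i=0$ with $c_j\ne0$, then $\sum_ic_ia_i\prod_{k\ne i}z_k=0$, so $z_j$ divides $a_j\prod_{k\neq j}z_k$. Otherwise $z_j\hat z_j$ is a component of $\mu$, and $v\mu=0$ shows that $z_j$ divides $a_j\hat z_j$.

At each point of $\{z_j=0\}$, the element $z_j$ is prime in the ring of Taylor series. In both cases it therefore divides the Taylor series of $a_j$. Taylor's formula now gives $a_j\in z_jC^\infty+\bar z_j^NC^\infty$ for every $N$, so $a_j/z_j$ is smooth.

The smooth vector $(a_j/z_j)_j$ lies in the image of the injection $\mathfrak h_{\mathbb C}\to\mathbb C^r$ on a dense set, hence everywhere. Subtracting the corresponding combination of the $\xi_M$ leaves an element of $\mathcal V$. ∎

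Consequently a distributional section $u$ supported on $Z$ lies in $\mathcal H_0$ if and only if, in each chart, $u=ge$ with
$$\mu g=0,\qquad \xi_Mg=0\quad(\xi\in\mathfrak t),\qquad vg=0\quad(v\in\mathcal V).\tag{2}$$

Let $\delta_F$ denote integration over $F$ against its Liouville form $\mathrm{vol}_F$.

**Lemma 2.** Let $F$ be an isotropy manifold through $p$. On any open subset of $W$, a generalized function of finite order supported on $F$ is uniquely a finite sum
$$\sum_{\beta,\gamma\in\mathbb N^{I_F}}E^\beta D^\gamma(h_{\beta\gamma}\delta_F),$$
where the $h_{\beta\gamma}$ are generalized functions on $F$ and $|\beta|+|\gamma|$ is at most the order. For $j\in I_F$, multiplication by $z_j$ and $\hat z_j$ acts as $-\partial/\partial E_j$ and $-\partial/\partial D_j$. For every other coordinate $\zeta$, the operators $\zeta,\hat\zeta,E_\zeta,D_\zeta$ act on the $h_{\beta\gamma}$ as the corresponding operators of $F$.

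*Proof.* For $j\in I_F$, the function $\hat z_j$ has nonzero $H_F$-weight, so it vanishes on $F$. The functions $z_j,\hat z_j$ $(j\in I_F)$ have independent differentials. Hence they generate the smooth ideal of $F$ near $F$, and the $E_j,D_j$ frame its complexified normal bundle. The expansion is the structure theorem for distributions supported on a submanifold.

The rest follows from the commutation relations. Note that the other fields $E_\zeta,D_\zeta$ are tangent to $F$ and preserve both $\mathrm{vol}$ and $\mathrm{vol}_F$. ∎

## 3. The map $\kappa$

For $F\in\mathcal F_0$, the map $\mu:F^\circ\to\mathfrak h_F^\perp$ is a submersion. Normalize Lebesgue measure on $\mathfrak h_F^\perp$ by the weight lattice, and let $\nu_F=\delta(\mu)\mathrm{vol}_F$ be the resulting measure on $Z_F$.

This measure is finite. Indeed, let $0\le\psi\le1$ be smooth with compact support in $F^\circ$. Then $\int\psi\,d\nu_F$ is the value at $0$ of the continuous density of $\mu_*(\psi\,\mathrm{vol}_F)$. That density is dominated by the Duistermaat–Heckman density of $F$, which is piecewise polynomial [DH] and hence bounded.

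Let $\Delta_F$ be $\nu_F$ regarded as a generalized function on $M$.

**Lemma 3.** If $v$ is a local complex vector field with $v\mu=0$, then $v\Delta_F=0$.

*Proof.* We may take $v$ real and compactly supported. Its flow $\Phi$ preserves $\mu$, hence also the algebras $\mathfrak t_q=(\operatorname{im}d\mu_q)^\perp$. So it preserves $F$ and $Z_F$.

For generic $\xi\in\mathfrak h_F$, the Hessian of $\mu^\xi$ on $N_F$ is nondegenerate. Its determinant relative to the metric is constant, since it is determined by the weights. As $\Phi$ preserves this Hessian, its normal Jacobian along $F$ is $1$.

The Jacobian $\operatorname{Jac}\Phi$ with respect to $\mathrm{vol}$ therefore restricts to the Jacobian with respect to $\mathrm{vol}_F$. Hence $\int(\psi\circ\Phi)\operatorname{Jac}\Phi\,d\nu_F=\int\psi\,d\nu_F$ for all test functions $\psi$. Differentiating gives $\int(v\psi+\psi\operatorname{div}v)\,d\nu_F=0$. ∎

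For a local holomorphic function $f$, define $X_f$ by $\iota_{X_f}\omega=-i\,df$. In a chart, $X_f=\sum(\partial f/\partial\zeta)D_\zeta$. These operators commute with one another and with holomorphic functions, and $X_{af}=aX_f+fX_a$.

Let $\mathcal I$ be the holomorphic ideal of $F$. It follows that the generalized functions killed by $\mathcal I$ form a module over $\mathrm{Sym}(\mathcal I/\mathcal I^2)=\mathrm{Sym}\,N_F^*$. So the local formula
$$\kappa_F(s\otimes df_1\cdots df_k)=s\,X_{f_1}\cdots X_{f_k}\Delta_F\qquad(f_i\in\mathcal I)$$
is well defined and $T$-equivariant. Put $\kappa=\sum_F\kappa_F$.

**The image lies in $\mathcal H_0$.** In a chart, $\sigma=\sum\sigma_\gamma\,dz^\gamma e\in\mathcal A_F^k$ gives $g=\sum\sigma_\gamma D^\gamma\Delta_F$, with $\gamma\in\mathbb N^{I_F}$. This is $T$-invariant.

For $j\in I_F$, the function $D_j\mu^\xi$ is a constant multiple of $z_j$, which kills every $D^\gamma\Delta_F$. Induction on $|\gamma|$ gives $\mu g=0$.

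If $v\in\mathcal V$, then $[v,D_j]\mu^\xi=v(D_j\mu^\xi)=0$, so $[v,D_j]\in\mathcal V$. Induction starting from Lemma 3 gives $vg=0$. So (2) holds.

**Injectivity.** Suppose $\sum\kappa_F(\sigma_F)=0$, and take $F$ maximal with $\sigma_F\neq0$. The other terms vanish near $Z_F$. By uniqueness in Lemma 2, $\sigma_F$ vanishes on $Z_F$. It then vanishes on the dense set $F^s$, a contradiction.

## 4. Proof of Theorem B

### 4.1 Reduction to algebra

Use a chart at $p\in Z_F$, so that $F=\{z=0\}$. For a set $C$ of indices write $z_C=\prod_{j\in C}z_j$, and similarly for other variables. For a complex relation $\sum c_j\alpha_j=0$ with support $C$, put
$$V_c=\sum_{j\in C}c_j\,z_{C\setminus j}\,D_j\ \in\mathcal V .$$
The operators (1) and the $V_c$ act on $\mathbb C[E_1,\dots,E_r,D_1,\dots,D_r]$ as in Lemma 2. Let $\mathcal R=\mathcal R_p$ be their common kernel.

**Proposition 4.** The finite-order solutions of (2) supported on $F$ are exactly the finite sums of terms $P(E,D)\big(f(y)\Delta_F\big)$, with $P\in\mathcal R$ and $f$ holomorphic. The same holds for germs at $p$.

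*Proof.* Expand a solution as in Lemma 2. Since $D_y\in\mathcal V$, each coefficient $h$ is killed by $\hat x$, $E_x$ and $D_y$. The functions $(\hat x,\operatorname{Im}x,y)$ are local coordinates on $F$, so $h=f\,\delta(\hat x)$ for a generalized function $f$ of $y,\bar y$.

The square matrix $(D_y\bar y)$ is invertible. Indeed, a $(0,1)$-vector on $F$ that kills $\bar y$ and $\hat x$ is zero, because $(K_{x\bar x})$ is positive definite. Hence $D_yh=0$ says that $\bar\partial f=0$. The equations given by (1) and the $V_c$ say that the resulting polynomial in $E,D$ lies in $\mathcal R$ for each $y$.

Conversely, let $g=P(E,D)(f\Delta_F)$. The first two equations of (2) hold, and $D_yg=V_cg=0$. An element $v\in\mathcal V$ has no $D_x$ component. So we may assume $v=\sum b_jD_j$, where $\sum z_jb_j\alpha_j=0$.

Fix $q\in Z_F$, and expand $(z_jb_j)_j$ in the formal coordinates $\zeta-\zeta(q)$, $\hat\zeta-\hat\zeta(q)$. The coefficient of each monomial is a relation $c$, and that monomial is divisible by $z_C$. Thus $v$ agrees to any prescribed order at $q$ with a smooth combination of the $V_c$.

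Now $vg=\sum E^\beta D^\gamma(h_{\beta\gamma}\Delta_F)$ with smooth $h_{\beta\gamma}$, and $h_{\beta\gamma}(q)$ depends only on a fixed finite jet of $v$ at $q$. So all the $h_{\beta\gamma}$ vanish on $Z_F$, and $vg=0$. ∎

### 4.2 The dimension count

Give $E^\beta D^{\beta'}$ the degree $\gamma=\beta'-\beta\in\mathbb Z^r$. All our operators are homogeneous, and the $\xi_M$ force $\sum\gamma_j\alpha_j=0$. Fix such a $\gamma$, with positive part $\gamma_+$.

Pair $P$ with $\psi\in\mathbb C[z,\hat z]$ by $\big(P(-\partial_z,-\partial_{\hat z})\psi\big)(0)$, and put $t_j=z_j\hat z_j$. The monomials dual to degree $\gamma$ are $z^{-\gamma}t^n$ with $n\ge\gamma_+$. With $\partial_c=\sum c_j\partial/\partial t_j$, we have
$$V_c(z^{-\gamma}z_C^{-1}t^n)=z^{-\gamma}\partial_ct^n .$$
The argument on the left is a polynomial exactly when $t^{\gamma_+}t_{C\setminus J}$ divides $t^n$. So $\mathcal R_\gamma$ is the graded dual of
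$$Q=t^{\gamma_+}\mathbb C[t]\Big/\Big(\sum_{\xi\in\mathfrak h}\mu^\xi\,t^{\gamma_+}\mathbb C[t]+\sum_c\partial_c\big(t^{\gamma_+}t_{C\setminus J}\,\mathbb C[t]\big)\Big),\qquad\mu^\xi=\sum_j\alpha_j(\xi)t_j .$$
For $\gamma=0$, this quotient occurs in Proudfoot's work on hypertoric Poisson homology [P].

**Removing $J$.** If $J$ is dependent, some $c\neq0$ has $C\subset J$. Then $\partial_c$ is onto and $Q=0$.

If $J$ is independent, choose $\xi_j$ with $\alpha_i(\xi_j)=\delta_{ij}$ for $i,j\in J$. Replace the variables $t_j$ $(j\in J)$ by the $\mu^{\xi_j}$. These are killed by every $\partial_c$, so we may set them to zero. We obtain the same quotient with $J=\emptyset$, for the weights $\alpha_i$ $(i\notin J)$ restricted to $\bigcap_{j\in J}\ker\alpha_j$. These weights represent $\mathsf M/J$.

If $J$ is not a flat, some restricted $\alpha_i$ is zero. Then $\psi\mapsto\partial_{t_i}(t_i\psi)$ is onto, and again $Q=0$. It remains to prove that $\dim Q=\mathsf T_{\mathsf M}(1,0)$ when $\gamma\ge0$ and all $\alpha_j\neq0$.

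**The Orlik–Terao algebra.** Let $O$ be the algebra generated by the rational functions $s_j=1/\alpha_j$. We use three known facts.

* Its ideal of relations is generated by the polynomials $\sum_{j\in C}c_js_{C\setminus j}$ [PS, Theorem 4].
* Let $\xi$ act by $\mathsf m_\xi$, multiplication by $\sum\alpha_j(\xi)s_j$. Then $O$ is a free graded $\mathrm{Sym}\,\mathfrak h_{\mathbb C}$-module of rank $\mathsf T_{\mathsf M}(1,0)$ [PS, Lemma 2 and Proposition 7].
* We have $O=\bigoplus_SO^\circ_S$, summed over the flats $S$, where $O_S^\circ$ is spanned by the monomials whose support has closure $S$ [Te, Proposition 2.1].

Apply the linear map $t^n\mapsto n!\,s^{n-\gamma}$. By the first fact, it identifies the quotient of $t^\gamma\mathbb C[t]$ by the $\partial_c$ terms with $O$. Multiplication by $\mu^\xi$ becomes
$$\mathsf d_\xi s^k=\sum_j\alpha_j(\xi)(k_j+\gamma_j+1)\,s_js^k .$$
Thus $Q=O/\mathsf d_{\mathfrak h}O$. By the second fact, it suffices to show that $(O,\mathsf m)\cong(O,\mathsf d)$ as graded modules. We argue as in the uniqueness theorem for minimal extension sheaves; compare [BP].

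For a flat $S$, let $O_S=\bigoplus_{S'\subset S}O^\circ_{S'}$ be the algebra of the weights in $S$. View it as the quotient of $O$ that kills $s_j$ for $j\notin S$. Both actions descend to $O_S$ and factor through $\mathfrak h_S=\mathfrak h/\bigcap_{j\in S}\ker\alpha_j$.

Suppose $S\neq\emptyset$ and $s^k\in O_S^\circ$. Choose a basis $B_0$ of $S$ inside the support of $k$, with dual basis $\xi_b$ of $\mathfrak h_S$. Since $\sum_b\alpha_j(\xi_b)\alpha_b=\alpha_j$ for $j\in S$, we have in $O_S$
$$\sum_{b\in B_0}\mathsf d_{\xi_b}(s^k/s_b)=\Big(\sum_{j\in S}(k_j+\gamma_j+1)-|B_0|\Big)s^k .$$
The scalar is positive, so
$$O_S^\circ\subset\mathsf d_{\mathfrak h}O_S.\tag{3}$$

We now construct, by induction on $S$, graded isomorphisms $(O_S,\mathsf m)\to(O_S,\mathsf d)$ compatible with the quotient maps. For $S=\emptyset$ take the identity. The isomorphisms for $S'\subsetneq S$ give one on
$$O_S/O_S^\circ=\varprojlim_{S'\subsetneq S}O_{S'}.$$
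Since $(O_S,\mathsf m)$ is free over $\mathrm{Sym}\,\mathfrak h_{S,\mathbb C}$, it lifts to a graded module map $(O_S,\mathsf m)\to(O_S,\mathsf d)$. The lift is onto by (3) and the graded Nakayama lemma. Each degree is finite-dimensional, so the lift is bijective. This proves Theorem B. ∎

### 4.3 Split points

Suppose $p$ is split. An independent flat contains only weights that are alone on their lines, and every relation $\gamma$ vanishes at those indices. So only $\gamma\ge0$ occurs. Moreover $\mathsf T_{\mathsf M}(1,0)=1$ and $D^\gamma\in\mathcal R_\gamma$. Hence
$$\mathcal R_p=\operatorname{span}\Big\{D^\gamma:\gamma\ge0,\ \sum\gamma_j\alpha_j=0\Big\}.\tag{4}$$

Suppose $p$ is not split. The degree-one part of $O/\mathsf m_{\mathfrak h}O$ has dimension equal to the number of weight lines minus $\dim\mathfrak h$, which is positive. So $\mathcal R_{p,0}$ contains a polynomial involving the $E_j$. It gives a local solution supported on $F$ that is not of the form $\kappa_F(\sigma)$.

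## 5. Removing singularities

Let $F'\subsetneq F$ belong to $\mathcal F_0$, and take a chart at $p\in Z_{F'}$. Let $x,y,z_1,\dots,z_\ell$ be the coordinates on $X=F\cap W$. The weights $\alpha_1,\dots,\alpha_\ell$ span $(\mathfrak h/\mathfrak h_F)^*$, and they satisfy a relation
$$\sum_{j\le\ell}b_j\alpha_j=0\qquad\text{with all }b_j>0.\tag{5}$$
Otherwise some $\xi$ would have all $\alpha_j(\xi)\ge0$, not all zero, and generic orbits in $X$ would not be closed. Thus $d_F-d_{F'}=\ell-\dim\mathfrak h/\mathfrak h_F\ge1$.

Assume now that $d_{F'}=d_F-1$. Then (5) is the only relation up to scale. Take $b$ integral and primitive, and put $w=z^b$. Note that $|b|\ge\ell\ge2$. The quotient map is
$$\pi=(y,w):X\to Y\subset\mathbb C^{d_F},$$
and $F^s\cap X=\{w\ne0\}$. Let $\mu_1,\dots,\mu_q$ be the components of $\mu:X\to\mathfrak h_F^\perp$.

**Lemma 5.** A holomorphic function $f$ on $Y\setminus\{w=0\}$ extends holomorphically near $0$ in each of the following cases.

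(i) The generalized function $f\delta(\mu)$ extends from $\{w\neq0\}$ to a generalized function $h$ on $X$, supported on $Z$, with $\bar\partial h\wedge\bar\partial\mu_1\wedge\dots\wedge\bar\partial\mu_q=0$.

(ii) The function $f$ is $\nu_F$-integrable.

*Proof.* Consider the holomorphic top form $\Omega=(w/z_1\cdots z_\ell)\,dx\wedge dy\wedge dz$ on $X$. Where $w\neq0$,
$$\Omega=\pm b_1^{-1}\,dx\wedge\frac{dz_2}{z_2}\wedge\dots\wedge\frac{dz_\ell}{z_\ell}\wedge dy\wedge dw .$$
The form $\Theta=d\mu_1\wedge\dots\wedge d\mu_q\wedge\Omega$ is $\bar\partial$-closed, of type $(\dim X,q)$.

Over $\{w\ne0\}$, the current $\delta(\mu)\Theta$ is a constant multiple of $[Z_F]\wedge\Omega$. The fibres of $\pi|_{Z_F}$ are $T$-orbits, and $dx\wedge\bigwedge_{j\ge2}dz_j/z_j$ has a constant nonzero period on them. Hence, for a constant $c\neq0$,
$$\pi_*\big(f\delta(\mu)\Theta\big)=c\,f\,dy\wedge dw\qquad\text{on }\{w\ne0\}.\tag{6}$$

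(i) The map $\pi$ is proper on $Z\cap X$, so $\pi_*(h\Theta)$ is a $\bar\partial$-closed current of type $(d_F,0)$ on $Y$. It is therefore a holomorphic form. By (6), $f$ extends.

(ii) Fix $j\le\ell$. The other weights are independent, so we can choose $\xi\in\mathfrak h$ with $\alpha_i(\xi)=1$ for all $i\le\ell$, $i\ne j$. By (1) and the invariance of $K$, on $X$ we have
$$\mu^\xi=\sum_{i,k}\alpha_i(\xi)K_{z_i\bar z_k}z_i\bar z_k+O(|z|^3)\ \ge\ c'|z|^2-C|z_j||z|-C|z|^3$$
with $c'>0$. So $|z_j|\ge c''|z|$ on $Z\cap X$ near the orbit of $p$, with $c''>0$, for every $j$. Hence $|z|^{|b|}\le C|w|$ there.

We may take $\ell-1$ of the $\mu_a$ to be components along $\mathfrak h$, and their differentials are $O(|z|)$. Since $|\Omega|=O(|z|^{|b|-\ell})$, $|d\bar w|=O(|z|^{|b|-1})$ and $|b|\ge2$, we get
$$|\Theta\wedge d\bar y\wedge d\bar w|\le C|z|^{2|b|-2}\le C'|w|\qquad\text{on }Z_F .$$
Formula (6) for the constant function $1$ now bounds Lebesgue measure on $Y\setminus\{w=0\}$, near $0$, by a constant times $|w|\,\pi_*\nu_F$. So $f/w$ is Lebesgue integrable near $0$.

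Write $f=\sum_kc_k(y)w^k$. For almost every $y$, Cauchy's estimate gives $|c_k(y)|\int_0^\epsilon\rho^k\,d\rho<\infty$. Hence $c_k=0$ for $k<0$. ∎

## 6. Proof of Theorem A

Order $\mathcal F_0$ by non-increasing dimension. Let $F\in\mathcal F_0$, and let $u\in\mathcal H_0$ vanish near $Z_{F''}$ for every $F''$ preceding $F$.

**Claim.** Suppose that one of the following holds:

(a) $u$ is a measure;

(b) $F=M$;

(c) all points of $Z$ are split.

Then $u=\kappa_F(\sigma)$ near $Z_F$ for some $\sigma\in\bigoplus_k\mathcal A^k_F$. In cases (a) and (b), $\sigma\in\mathcal A_F^0$.

The support of $\kappa_F(\sigma)$ misses the preceding $Z_{F''}$, so we can subtract it and pass to the next $F$. Thus (a) gives A(1), and (c) gives A(3). Case (b) gives A(2), where the sum is direct by the injectivity argument of §3. It remains to prove the Claim.

**Step 1: the section on $F^s$.** Near $Z_F$, the section $u$ is supported on $F$. In a chart at a point of $Z_F$, Proposition 4 gives
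$$g=\sum_\gamma f_\gamma(y)D^\gamma\Delta_F .$$
In case (c) this follows from (4). In cases (a) and (b) there are no normal derivatives at all, so only $\gamma=0$ occurs.

The invariant sections $\sum f_\gamma\,dz^\gamma e$ are uniquely determined by $u$. They therefore descend from the charts and glue to an invariant holomorphic section $\sigma$ of $L\otimes\mathrm{Sym}\,N_F^*$ on $F^s$. Its degree is at most the order of $u$. We must extend $\sigma$ to $F^{ss}$.

**Step 2: reduction to codimension one.** In a chart at any $p\in Z\cap F$, write $\sigma=\sum_{\gamma\in\mathbb N^{I_F}}f_\gamma\,dz^\gamma e$. Only $H_F$-invariant monomials $z^\gamma$ occur.

These monomials are in fact $H$-invariant. This needs proof only in case (c). There $\sum\gamma_j\alpha_j$ vanishes on $\mathfrak h_F$, so it lies in the span of the weights tangent to $F$. It also lies in the span of the other weight lines, so it is zero.

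The $f_\gamma$ are thus holomorphic functions on the normal space $(F\cap W)/\!/T_{\mathbb C}$, away from the images of the $F'\subsetneq F$ in $\mathcal F_0$. These images are analytic of dimension $d_{F'}$. By normality, it suffices to extend $\sigma$ near each $p\in Z_{F'}$ with $d_{F'}=d_F-1$. This is the setting of Lemma 5.

**Step 3: cases (a) and (b).** In case (a), $u$ has finite mass, so Lemma 5(ii) applies.

In case (b), take $h=g$. Each coefficient of $\bar\partial g\wedge\bar\partial\mu_1\wedge\dots\wedge\bar\partial\mu_q$ is a Jacobian determinant, of the form $vg$ with $v\in\mathcal V$. These vanish, so Lemma 5(i) applies.

**Step 4: case (c).** The unique relation (5) has full support, so splitness forces $\ell=2$. The weights $\alpha_1,\alpha_2$ are the only ones on their line, and $\mathfrak h_F=\ker\alpha_1$. Choose $\xi\in\mathfrak h$ with
$$\mu^\xi=a_1z_1\hat z_1+a_2z_2\hat z_2,\qquad a_1a_2\neq0 .$$
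The set $A=\{z_1=z_2=0\}\subset W$ is an isotropy manifold. Points outside $A$ have stabilizer algebra inside $\mathfrak h_F$. By our assumption on $u$, it follows that
$$g=\sum_\gamma f_\gamma D^\gamma\Delta_F\qquad\text{on }W\setminus A .$$

The support of $g$ may also meet $A\setminus F$. We remove that part using
$$\mathcal E=\hat z_1D_1+\hat z_2D_2+1 .$$
Off $A$, the generalized function $\Delta_F$ is a constant multiple of $\delta(\hat x)\delta(\mu^\xi)\delta_F$. Since $t\delta'(t)=-\delta(t)$, we get $\mathcal Eg=0$ off $A$. By Lemma 2 applied to $A$, the operator $\mathcal E$ acts on $E^\beta D^\gamma(h\delta_A)$ by the scalar $-(|\gamma|+1)$.

Take $N$ larger than the order of $g$, and put
$$g'=\prod_{k=1}^N(1+\mathcal E/k)\,g .$$
Then $g'=g$ off $A$. Also $g'=0$ off $F$, since there $g$ is supported on $A$.

The fields $D_y$ and $V=a_2z_2D_1-a_1z_1D_2$ belong to $\mathcal V$, so they kill $g$. They also kill $g'$, because $D_y\mathcal E=\mathcal ED_y$ and $V\mathcal E=(\mathcal E+1)V$.

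Expand $g'$ along $F$ by Lemma 2. The coefficient $h_{0\gamma}$ is supported on $Z$, extends $f_\gamma\delta(\mu)$, and is killed by $D_y$ and $V$. On $X$ we have $\bar\partial h=\sum(D_\zeta h)\,\bar\partial\hat\zeta$ for any $h$, and the forms $\bar\partial\mu_a$ may be taken to be
$$\bar\partial\hat x\qquad\text{and}\qquad a_1z_1\bar\partial\hat z_1+a_2z_2\bar\partial\hat z_2 .$$
So these equations give $\bar\partial h_{0\gamma}\wedge\bar\partial\mu_1\wedge\dots\wedge\bar\partial\mu_q=0$. By Lemma 5(i), $f_\gamma$ extends. This proves the Claim and Theorem A. ∎

*Proof of the Corollary.* At an interior weight, $\mathcal F_\lambda$ consists of $M$ and the fixed components in $Z$. At an endpoint, $\mathcal F_\lambda=\{G\}$, and $\mathcal A^k_G=0$ for $k>0$ because all normal weights have the same sign. Apply A(3) and sum over $\lambda$. ∎

## 7. Proof of Theorem C

By strict convexity, $f_0$ has its unique minimum at $0$. So Theorem C, with $c_0=1/\nu_G(Z)$, follows from the next statement.

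**Proposition 6.** Let $\rho_i\ge0$ be continuous functions on $\mathfrak t^*$. Suppose that the $\rho_i(\mu)\mathrm{vol}$ are probability measures whose mass outside each neighbourhood of $Z$ tends to $0$. Then they converge weakly to $\nu_G/\nu_G(Z)$.

*Proof.* After cutting off and renormalizing, we may assume that the supports of the $\rho_i$ shrink to $\{0\}$. Let $\beta_1,\dots,\beta_a\in\mathfrak t^*$ be lifts of the weights of $N_G$, and put
$$\Xi_i=\int_{\mathfrak h_G^\perp}\int_{\mathbb R_{\ge0}^a}\rho_i\Big(\eta+\sum t_j\beta_j\Big)\,dt\,d\eta .$$
This does not depend on the lifts. All the $\beta_j$ are positive on one element of $\mathfrak h_G$, so the support of the integrand shrinks to $(\eta,t)=0$.

By the symplectic normal form [GS2], a point $p\in Z_F$ has a bounded Darboux chart $(\theta,\eta,y,z)$, with $\eta\in\mathfrak h_F^\perp$, in which
$$\mu=\eta+\sum_jt_j\tilde\alpha_j,\qquad t_j=|z_j|^2 .$$
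Here $\tilde\alpha_j\in\mathfrak t^*$ lifts $\alpha_j$.

If $F=G$ and $\psi$ is continuous with support in this chart, then
$$\Xi_i^{-1}\int\psi\,\rho_i(\mu)\,\mathrm{vol}\longrightarrow(2\pi)^a\int\psi\,d\nu_G .\tag{7}$$
By a partition of unity, (7) holds for every continuous $\psi$ that vanishes near $Z\setminus Z_G$.

If $F\neq G$, let $z_1,\dots,z_\ell$ be the $z$-coordinates tangent to $G$. In the chart, $Z\setminus Z_G$ lies in $\bigcup_{j\le\ell}\{z_j=0\}$. Fix $j\le\ell$. By (5), the $\tilde\alpha_k$ with $k\le\ell$ and $k\ne j$ still span $\mathfrak h_G^\perp/\mathfrak h_F^\perp$. Choose a basis among them.

Integrate $\rho_i(\mu)$ first over $\eta$, the $t_k$ of this basis, and the $t_k$ normal to $G$. The result is at most $C\,\Xi_i$. Integrating over the remaining variables, which include $t_j$, gives
$$\int_{\{t_j<\epsilon\}}\rho_i(\mu)\,\mathrm{vol}\le C'\epsilon\,\Xi_i ,$$
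with $C'$ independent of $i$ and $\epsilon$.

Finitely many such charts cover the compact set $Z\setminus Z_G$. So this set has neighbourhoods of arbitrarily small mass for $\Xi_i^{-1}\rho_i(\mu)\mathrm{vol}$, uniformly in $i$. It is also null for the finite measure $\nu_G$. Hence (7) holds for all continuous $\psi$. Dividing by the case $\psi=1$ completes the proof. ∎
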